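\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
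\newcommand{\ra}{\rangle}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\div_\Gamma}

\title{On the determination of media by scalar and modified Maxwell Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Steklov eigenvalues can be computed from scattering data at one frequency and serve as target signatures in nondestructive testing. They are known to exist and to depend continuously on the material. We address the converse question of whether they identify the target. We prove that for a generic smooth observation domain a single Steklov spectrum carries the same information as the complete Cauchy data, even if finitely many eigenvalues are discarded. This holds for the scalar and for the modified Maxwell problem. One domain serves for all media which lie in its interior and satisfy the usual nonresonance condition. The media may be anisotropic, absorbing and merely bounded. In particular the eigenvalues determine a bounded refractive index, and they determine isotropic $C^1$ permeability, permittivity and conductivity. Within compact classes of such media finitely many inexact eigenvalues suffice for any prescribed accuracy. For balls the uniqueness fails.

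\medskip\noindent
\textbf{MSC:} 35R30, 35P05, 35Q61, 58J50, 78A46

\medskip\noindent
\textbf{Keywords:} Steklov eigenvalues, Maxwell's equations, target signatures, inverse spectral problem, generic domains
\end{abstract}

\section{Introduction}

In nondestructive testing by target signatures one extracts a sequence of numbers from the scattering data of an object and compares it with the sequence of an intact specimen. Steklov eigenvalues were proposed for this purpose in \cite{CCMM} for the Helmholtz equation and, in a modified form, in \cite{CLM} for Maxwell's equations. They require data at only one frequency, and they belong to an observation domain $\Omega$ which encloses the object and which the user is free to choose. Halla \cite{Halla} proved that infinitely many such eigenvalues exist for rough absorbing media, and that the modified Maxwell eigenvalues are stable under $L^p$-perturbations of the material; see also \cite{Cogar1,Cogar2}. These results concern the map from the medium to the eigenvalues. The testing method relies on the opposite direction. Does every flaw move some eigenvalue, and do the eigenvalues determine the medium?

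There are reasons to doubt it. The eigenvalues are those of a Dirichlet-to-Neumann map, and passing to them discards all eigenfunctions. They do not determine the shape of a domain \cite{HST}. Moreover, the uniqueness results for coefficients which we know of need symmetry or analyticity. For warped products the variables separate, and the warping function can be studied by one-dimensional inverse spectral theory \cite{DKN,Gendron}. Without symmetry, eigenvalue asymptotics give information on the coefficients at the boundary \cite{LS}. The strongest result of this kind is due to Florentin \cite{Florentin}: if the boundary is Anosov with simple length spectrum, then the Steklov spectrum determines the Taylor series of a potential at the boundary, and therefore an analytic potential. Such invariants are insensitive to smoothing perturbations of the Dirichlet-to-Neumann map, and an object in the interior of $\Omega$ causes just such a perturbation. Numerical estimates of a refractive index from a few eigenvalues are reported in \cite{LLS,Harris}.

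We study two problems at a fixed frequency $\omega$, in the weak forms analyzed in \cite{Halla}. Let $\Gamma=\partial\Omega$ have the outer normal $\nu$. In the scalar case $\Omega\subset\R^d$, $d\geq2$, $\omega\geq0$, and we seek $\lambda\in\C$ and nonzero $u\in H^1(\Omega)$ with
\begin{equation}\label{eq:scalar}
\la\mu^{-1}\nabla u,\nabla u'\ra_{L^2(\Omega)}-\omega^2\la\epsilon u,u'\ra_{L^2(\Omega)}=\lambda\la u,u'\ra_{L^2(\Gamma)}
\end{equation}
for all $u'\in H^1(\Omega)$. In the Maxwell case $d=3$, $\omega>0$, and we seek $\lambda\in\C$ and nonzero $u\in H(\curl;\Omega)$ with
\begin{equation}\label{eq:maxwell}
\la\mu^{-1}\curl u,\curl u'\ra_{L^2(\Omega)}-\omega^2\la\epsilon u,u'\ra_{L^2(\Omega)}=\lambda\la Su,Su'\ra_{L^2(\Gamma)}
\end{equation}
for all $u'\in H(\curl;\Omega)$, where $Su=-\nG\Delta_\Gamma^{-1}\dG(\nu\times u)$. The medium $(\mu,\epsilon)$ equals the vacuum near $\Gamma$ and satisfies the nonresonance assumption of \cite{Halla}.

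Our main results are Theorems~\ref{thm:scalar} and~\ref{thm:maxwell}: \emph{for a residual set of smooth domains $\Omega$, two media have the same eigenvalues, counted with multiplicity and up to finitely many exceptions, if and only if they have the same Cauchy data.} Only the domain is generic. It does not depend on the media, and it can be chosen $C^\infty$-close to a ball. The media need not be smooth, isotropic, nonabsorbing or close to each other. Thus the eigenvalues detect every change of the material which can be detected from outside at the frequency $\omega$. For isotropic media they determine the coefficients (Corollaries~\ref{cor:scalar} and~\ref{cor:maxwell}).

The idea of the proof is as follows. Eigenfunctions with large eigenvalue decay rapidly away from $\Gamma$ \cite{HL}, but a ripple of $\Gamma$ with the matching wavelength scatters a part of them into the interior. Two small patches of ripples at $y,y'\in\Gamma$ act as a source and a receiver, which are linked by a surface wave along a geodesic. A weighted sum of eigenvalue shifts then records the response of the medium at $y'$ to a source at $y$. A generic boundary behaves as if it carried all such pairs of ripples. Baire category arguments are familiar from the generic simplicity of eigenvalues \cite{Uhlenbeck,Henry,Wang}, and the encoding of many experiments in one is similar in spirit to \cite{HLO}. The results are qualitative: the shifts which we use decay faster than every power of the eigenvalue, and we obtain no rate of stability.

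Section~\ref{sec:framework} contains the part of the argument which is common to both problems. It rests on four properties of the vacuum problem, which we verify in Section~\ref{sec:scalar} for \eqref{eq:scalar} and in Section~\ref{sec:maxwell} for \eqref{eq:maxwell}. In the latter case we also show that generically no information is lost through the operator $S$. Section~\ref{sec:stability} treats finitely many inexact eigenvalues and gives a counterexample for balls.

\section{Notation and framework}\label{sec:framework}

We write $\cL$, $\cS_1$ and $\cS_2$ for bounded, trace class and Hilbert--Schmidt operators. Scalar products are linear in the first argument. A subscript $*$ on a space of functions on $\Gamma$ denotes the subspace with mean zero. Let $L:=-\Delta_\Gamma$, and let $N$ be the Dirichlet-to-Neumann map of the Laplace equation in $\Omega$. It is a classical pseudodifferential operator with principal symbol $|\xi|$ \cite[Chapter~7, \S11]{Taylor}. The inverses $L^{-1}$ and $N^{-1}$ are taken on functions with mean zero and are extended by zero to the constants.

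Let $\cD$ be the set of bounded $C^\infty$ domains in $\R^d$ whose closure is diffeomorphic to a closed ball. For $\Omega\in\cD$ and small real $h\in C^\infty(\Gamma)$ put
\[
V_h(y+t\nu(y)):=\zeta(t)h(y)\nu(y),\qquad \Psi_h:=\mathrm{id}+V_h,\qquad\Omega_h:=\Psi_h(\Omega),
\]
where $\zeta$ is a cut-off function with small support which equals one near zero. The maps $h\mapsto\Omega_h$ are charts for the $C^\infty$ topology of $\cD$. So $\cD$ is locally homeomorphic to a Fr\'echet space, and residual sets (complements of meagre sets) are dense in it. We say that a Banach space valued quantity $F_h$ \emph{depends smoothly on $h$} if, for some $r$, it extends to a smooth map near $0\in C^r(\Gamma)$. Then $F_h=F+\dot F_h+O(\|h\|_{C^r}^2)$, where $\dot F_h$ is linear in $h$. We extend $\dot F_h$ linearly to complex $h$.

We treat the two problems together by means of the following table.
\[
\begin{array}{c|c|c}
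&\text{scalar case}&\text{Maxwell case}\\\hline
X,\ D&H^1(\Omega),\ \nabla&H(\curl;\Omega),\ \curl\\
Y^s&H^s(\Gamma)&H_*^{s+1}(\Gamma)\\
\la p,p'\ra_Y\ \text{ on }Y:=Y^0&\la p,p'\ra_{L^2(\Gamma)}&\la\nG p,\nG p'\ra_{L^2(\Gamma)}\\
\gamma u&u|_\Gamma&L^{-1}(\nu\cdot\curl u)\\
\Lambda&N&N^{-1}L
\end{array}
\]
The trace $\gamma$ maps $X$ onto $Y^{1/2}$, and we denote its kernel by $X_0$. The operator $\Lambda$ has the principal symbol $|\xi|$ and commutes with complex conjugation. It is selfadjoint and nonnegative in $Y$ with domain $Y^1$, and it has $O(R^{d-1})$ eigenvalues below $R$. For a medium $m=(\mu,\epsilon)$ let
\[
a^m(u,u'):=\la\mu^{-1}Du,Du'\ra_{L^2(\Omega)}-\omega^2\la\epsilon u,u'\ra_{L^2(\Omega)},
\]
and let $a$ be this form for the vacuum, where $\mu$ and $\epsilon$ are the identity. Since $Su=-\nG\gamma u$, both eigenvalue problems read $a^m(u,u')=\lambda\la\gamma u,\gamma u'\ra_Y$ for all $u'\in X$. Eigenvalues are always counted with their algebraic multiplicity.

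\begin{assumption}\label{ass:medium}
The matrix function $\mu$ is bounded, measurable, real, symmetric and uniformly positive definite. In the scalar case $\epsilon\in L^\infty(\Omega;\C)$. In the Maxwell case $\epsilon\in L^\infty(\Omega;\C^{3\times3})$ satisfies $\epsilon^T=\epsilon$ and has a uniformly positive definite real part. Outside a compact subset of $\Omega$ the medium equals the vacuum.
\end{assumption}

\begin{assumption}\label{ass:inj}
If $u\in X_0$ and $a^m(u,u')=0$ for all $u'\in X_0$, then $u=0$.
\end{assumption}

The second assumption is \cite[Assumptions~3.2 and~4.7]{Halla}. We call $m$ \emph{admissible} if it satisfies both assumptions, and $\Omega$ \emph{nonresonant} if the vacuum is admissible. A \emph{solution} for $m$ is a function $u\in X$ with $a^m(u,u')=0$ for all compactly supported $u'\in X$. Two media have \emph{the same Cauchy data} if each solution for one of them coincides near $\Gamma$ with a solution for the other.

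As in \cite[proof of Theorem~4.8]{Halla} we have a G\aa rding inequality
\begin{equation}\label{eq:garding}
\Re a^m(u,\mathcal Tu)\geq c\|u\|_X^2-C\|\Pi u\|_{L^2(\Omega)}^2,\qquad u\in X_0,
\end{equation}
with an isomorphism $\mathcal T$ of $X_0$, a compact operator $\Pi$ from $X_0$ to $L^2$, and constants which depend on $m$ only through the bounds in Assumption~\ref{ass:medium}. In the scalar case $\mathcal Tu=\Pi u=u$. In the Maxwell case we write $u=\Pi u+\nabla z$ with $\div\Pi u=0$ and $\nu\cdot\Pi u=0$, and put $\mathcal Tu=\Pi u-\nabla z$. Hence the operator $\cA^m\in\cL(X_0)$ which represents $a^m$ is bijective for admissible $m$.

Let $K$ be a finite union of closed cubes with rational vertices, and let $\cD_K$ be the set of nonresonant $\Omega\in\cD$ which contain $K$. For $\Omega\in\cD_K$ we choose $\zeta$ such that $V_h=0$ near $K$. Put $Ju:=(u,Du)|_K\in\cH$, where $\cH$ is $L^2(K)^{d+1}$ or $L^2(K)^6$. For $p\in Y^{1/2}$ let $Up\in X$ be the unique function with $\gamma Up=p$ and $a(Up,\cdot)=0$ on $X_0$. We define the symmetric operator $A\in\cL(Y^{1/2},Y^{-1/2})$ and the operators $P,Q$ by
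\[
\la Ap,\gamma u'\ra_Y:=a(Up,u'),\qquad P:=JU,\qquad\la p,Qf\ra_Y:=\la Pp,f\ra_\cH .
\]
They involve only the vacuum and commute with complex conjugation. We denote the corresponding operators of $\Omega_h$ by $A_h,P_h,Q_h$ and pull them back to $\Gamma$ by composition with $\Psi_h$. In the Maxwell case we identify $H^s_*$ with $H^s/\C$ for this purpose. So $Y$ is a fixed space whose scalar product depends on $h$.

For $\rho=(y,\xi)$ in the unit cosphere bundle $S^*\Gamma$ let $-\rho:=(y,-\xi)$, and let $t\mapsto\rho_t$ be the geodesic flow. A \emph{wave packet at $\rho$} is a family $w=w(R)\in C^\infty_*(\Gamma)$ such that, as $R\to\infty$,
\begin{equation}\label{eq:packet}
\|w\|_{L^2}\to1,\qquad\|R^{-k}\mathcal Bw-b(\rho)w\|_{L^2}\to0
\end{equation}
for every classical pseudodifferential operator $\mathcal B$ of order $k\in\mathbb Z$ with principal symbol $b$. The standard example is $R^{(d-1)/4}\theta(R^{1/2}x)e^{iRx\cdot\xi}$ in normal coordinates at $y$, with an $L^2$-normalized $\theta\in C_c^\infty$, minus its mean, which is $O(R^{-\infty})$. Put
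\begin{align*}
\hat w&:=w,&\ell_\rho(p)&:=-p(y)&&\text{in the scalar case},\\
\hat w&:=R^{-1}w,&\ell_\rho(p)&:=i\xi\cdot\nG p(y)&&\text{in the Maxwell case}.
\end{align*}
The symbol calculus gives the following consequences of \eqref{eq:packet}. We have $\|w\|_{H^k}=O(R^k)$ for $k\in\mathbb Z$, and thus $\|w\|_{C^k}=O(R^{k+d})$ for $k\geq0$. The family $\hat w$ tends weakly to zero in $Y$ and satisfies \eqref{eq:packet} in the norm of $Y$. The conjugate $\overline w$ is a wave packet at $-\rho$. Packets $w,w'$ at different points satisfy $\la w,w'\ra_{L^2}\to0$ and $\la\hat w,\hat w'\ra_Y\to0$. Finally, by Egorov's theorem \cite[Chapter~7, \S8]{Taylor} the operator $e^{it\Lambda}\mathcal Be^{-it\Lambda}$ is pseudodifferential with principal symbol $\rho\mapsto b(\rho_t)$. Since $e^{-it\Lambda}$ is unitary in $Y$, it follows that $e^{-it\Lambda}w$ is a wave packet at $\rho_t$.

We will use the following properties, in which $\Omega\in\cD_K$ is arbitrary. They are proved in Lemmas~\ref{lem:Cscalar} and~\ref{lem:Cmaxwell}, independently of the lemmas of this section.
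\begin{itemize}
\item[(C1)] The nonresonant domains are open and dense in $\cD$.
\item[(C2)] $A-\Lambda$ extends to an operator in $\cL(Y,Y^1)$. With $Y^\infty:=\bigcap_sY^s$ the maps $A\colon Y^\infty\to Y^\infty$ and $Q\colon\cH\to Y^\infty$ are continuous.
\item[(C3)] The scalar product of $Y$ and the operators $A_h\in\cL(Y^1,Y)$ and $Q_h\in\cS_2(\cH,Y)$ depend smoothly on $h$. For some $r$ we have $\|\dot A_hp\|_Y\leq C\|h\|_{H^1}\|p\|_{Y^r}$.
\item[(C4)] If $w$ is a wave packet at $\rho$, then $R^{-1}\dot Q_w-\ell_\rho(Q\,\cdot)\,\hat w\to0$ in $\cS_2(\cH,Y)$.
\end{itemize}
We use one integer $r\geq1$ for all statements in (C3). By (C2) the operator $A$ is selfadjoint in $Y$ with domain $Y^1$, is bounded below and has $O(R^{d-1})$ eigenvalues below $R$. Further, $P=Q^*\in\cL(Y,\cH)$ is compact. Sobolev embeddings with a large enough loss of derivatives are Hilbert--Schmidt. So for every continuous linear map $Q\colon\cH\to C^\infty(\Gamma)$ and every orthonormal basis $(f_i)$ of $\cH$,
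\begin{equation}\label{eq:HS}
\sum_i\|Qf_i\|_{C^k}^2<\infty\qquad\text{for all }k .
\end{equation}

Our first step is to separate the medium from the boundary. Let $m$ be admissible and equal to the vacuum outside $K$. Then $a^m(u,u')=a(u,u')+\la B^mJu,Ju'\ra_\cH$, where $B^m$ is the multiplication by $\operatorname{diag}(\omega^2(I-\epsilon),\mu^{-1}-I)$. With $J_0:=J|_{X_0}$ put
\begin{equation}\label{eq:M}
M^m:=B^m-B^mJ_0(\cA^m)^{-1}J_0^*B^m\in\cL(\cH),\qquad A^m:=A+QM^mP .
\end{equation}
The symmetry of $\mu$ and $\epsilon$ gives $a^m(u,\overline{u'})=a^m(u',\overline u)$, and hence
\begin{equation}\label{eq:sym}
\la M^mf,f'\ra=\la M^mf',f\ra\qquad\text{for real }f,f'\in\cH .
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\Omega\in\cD_K$, and let $m,m_1,m_2$ be admissible and equal to the vacuum outside $K$.
\begin{enumerate}
\item The Steklov eigenvalues of $m$ are the eigenvalues of $A^m$, with the same multiplicities.
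\item If $m_1$ and $m_2$ have the same Cauchy data, then $A^{m_1}=A^{m_2}$.
\item If $\la(M^{m_1}-M^{m_2})Ju,Ju'\ra=0$ for all vacuum solutions $u,u'$, then $m_1$ and $m_2$ have the same Cauchy data.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in X$ let $u^m:=u-(\cA^m)^{-1}J_0^*B^mJu$. Then $B^mJu^m=M^mJu$, and $u^m$ is characterized by
\begin{equation}\label{eq:um}
u^m-u\in X_0,\qquad a^m(u^m,\cdot)=a(u,\cdot)\ \text{ on }X_0 .
\end{equation}
The roles of $m$ and the vacuum in \eqref{eq:um} can be exchanged. Therefore $u\mapsto u^m$ maps the vacuum solutions bijectively onto the solutions for $m$. By testing separately with $u'\in X_0$ and with $u'=Up'$ we find
\begin{equation}\label{eq:Am}
a^m((Up)^m,u')=\la A^mp,\gamma u'\ra_Y\qquad\text{for all }u'\in X .
\end{equation}
Write trial functions as $(Up)^m+u_0$ and test functions as $Up'+u_0'$ with $u_0,u_0'\in X_0$. The eigenvalue problem becomes block triangular with diagonal entries $A^m-\lambda$ and $\cA^m$. The second entry is bijective. The Jordan chains of the first lie in $Y^1$ by (C2) and the ellipticity of $\Lambda$. This proves the first claim.

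If the Cauchy data agree, then $u_1:=(Up)^{m_1}$ coincides near $\Gamma$ with a solution $u_2$ for $m_2$. Splitting test functions by a cut-off, we get $a^{m_1}(u_1,\cdot)=a^{m_2}(u_2,\cdot)$ on $X$. So $u_2=(Up)^{m_2}$ by \eqref{eq:um}, and \eqref{eq:Am} gives the second claim.

For the third claim let $u$ be a vacuum solution and $f:=(M^{m_2}-M^{m_1})Ju$. By \eqref{eq:um} the function $u_0:=u^{m_1}-u^{m_2}\in X_0$ satisfies $a(u_0,u')=\la f,Ju'\ra$ for all $u'\in X_0$. Let $\Phi$ be the convolution of the compactly supported distribution $\la f,J\,\cdot\ra$ with a fundamental solution of the vacuum equation in $\R^d$. Then $\Phi|_\Omega\in X$, and $\Phi$ is real analytic outside $K$. It vanishes outside $\overline\Omega$, because fundamental solutions with a pole there are vacuum solutions in $\Omega$. So $\Phi$ vanishes near $\Gamma$. Hence $\Phi|_\Omega$ lies in $X_0$ and solves the same problem as $u_0$. Since $\Omega$ is nonresonant, $u_0=\Phi|_\Omega$. Thus $u^{m_1}=u^{m_2}$ near $\Gamma$.
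\end{proof}

Fix real functions $\chi,\tilde\chi\in C_c^\infty(0,\infty)$ with $\supp\chi\subset(1/2,2)$, $\chi(1)=1$ and $\tilde\chi=1$ on $[1/3,3]$. For $R>0$ and $\tau\in\R$ let
\[
W_\Omega(R,\tau):=P\chi(A/R)^2e^{-i\tau A}Q\in\cS_1(\cH),\qquad E_\Omega(R):=\|\tilde\chi(A/R)Q\|_{\cS_2}^2 .
\]
Both are continuous functions of $\Omega\in\cD_K$. Indeed, by (C3) the resolvents $(A_h\pm i)^{-1}$ are norm continuous in $h$, and by the Stone--Weierstrass theorem so is $\eta(A_h)$ for every $\eta\in C_c(\R)$. The next lemma turns the equality of two spectra into a linear condition.

\begin{lemma}\label{lem:shift}
Let $\Omega\in\cD_K$ and $M_1,M_2\in\cL(\cH)$. Suppose that $A+QM_1P$ and $A+QM_2P$ have the same eigenvalues outside a bounded set. Then for all large $R$ and all $\tau\in\R$
\[
\big|\tr\big((M_1-M_2)W_\Omega(R,\tau)\big)\big|\leq C(1+|\tau|)R^{-1}E_\Omega(R).
\]
\end{lemma}

\begin{proof}
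Let $(e_j)$ be an orthonormal eigenbasis of $A$ with eigenvalues $\lambda_j$, and put $v_j:=Pe_j$. By (C2) we have $|\lambda_j|^k\|v_j\|\leq\|A^kQ\|<\infty$ for all $k$. Therefore
\begin{equation}\label{eq:tail}
\sum_{\lambda_j>R/4}\|v_j\|^2=O(R^{-\infty}).
\end{equation}
There are $O(R^{d-1})$ eigenvalues below $4R$. So for large $R$ every subinterval of $[R/3,3R]$ of length $1/R$ contains a point at distance at least $R^{-d-1}$ from the spectrum of $A$. Hence we can cover $[R/2,2R]$ by adjacent intervals $\cI\subset[R/3,3R]$ of length at most $2/R$ whose endpoints have this property. The following estimates are uniform in $\cI$.

Let $O_\cI\subset\C$ be the closed disc with diameter $\cI$, and put $E_\cI:=\sum_{\lambda_j\in\cI}\|v_j\|^2$. We split
\[
G(z):=P(A-z)^{-1}Q=\sum_j\frac{\la\cdot,v_j\ra v_j}{\lambda_j-z}=G_\cI(z)+G^c(z),
\]
where $G_\cI$ contains the terms with $\lambda_j\in\cI$. By \eqref{eq:tail} and the choice of the endpoints,
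\[
\|G^c\|_{\cS_1}\leq C/R\ \text{ on }O_\cI,\qquad
\|G_\cI\|_{\cS_1}\leq R^{d+1}E_\cI=O(R^{-\infty})\ \text{ on }\partial O_\cI .
\]
Let $M\in\{M_1,M_2\}$. The order of the perturbation determinant $\det(I+MG(z))$ at a point is its multiplicity as an eigenvalue of $A+QMP$ minus its multiplicity as an eigenvalue of $A$ \cite[Chapter~IV, \S3]{GK}. We have
\[
I+MG=(I+MG^c)(I+\tilde MG_\cI),\qquad\tilde M(z):=(I+MG^c(z))^{-1}M=M+O(1/R).
\]
The first factor is holomorphic and invertible on $O_\cI$. The determinant of the second is close to one on $\partial O_\cI$, so it has a single valued logarithm there. Let $\Sigma_\cI(M)$ be the sum of the eigenvalues of $A+QMP$ in $O_\cI$ minus the corresponding sum for $A$. The argument principle and an integration by parts give
\begin{align*}
\Sigma_\cI(M)&=-\frac1{2\pi i}\oint_{\partial O_\cI}\log\det(I+\tilde MG_\cI)\,dz
=-\frac1{2\pi i}\oint_{\partial O_\cI}\tr(\tilde MG_\cI)\,dz+O(R^{2d+2}E_\cI^2)\\
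&=\sum_{\lambda_j\in\cI}\la\tilde M(\lambda_j)v_j,v_j\ra+O(R^{2d+2}E_\cI^2)
=\sum_{\lambda_j\in\cI}\la Mv_j,v_j\ra+O(E_\cI/R).
\end{align*}
By hypothesis $\Sigma_\cI(M_1)=\Sigma_\cI(M_2)$. Thus $\sum_{\lambda_j\in\cI}\la(M_1-M_2)v_j,v_j\ra=O(E_\cI/R)$. The trace to be estimated equals
\[
\sum_j\chi(\lambda_j/R)^2e^{-i\tau\lambda_j}\la(M_1-M_2)v_j,v_j\ra .
\]
The weight $\chi(\lambda/R)^2e^{-i\tau\lambda}$ is bounded and varies by $O((1+|\tau|)/R)$ on each $\cI$. We sum over the intervals and use $\sum_\cI E_\cI\leq E_\Omega(R)$.
\end{proof}

Next we show that $W_\Omega$ can be prescribed by small ripples of the boundary. Define real vectors $q_y,q_\rho\in\cH$ by
\[
\la f,q_y\ra:=(Qf)(y),\qquad
q_{(y,\xi)}:=\begin{cases}q_y&\text{in the scalar case},\\ \xi\cdot\nG q_y&\text{in the Maxwell case}.\end{cases}
\]
They depend smoothly on $y$ and $\rho$. We have $\ell_{\pm\rho}(Qf)=c_\pm\la f,q_\rho\ra$, with $c_\pm=-1$ in the scalar case and $c_\pm=\pm i$ in the Maxwell case.

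\begin{lemma}\label{lem:ripple}
Let $\Omega\in\cD_K$, $\rho\in S^*\Gamma$ and $\tau\in\R$ with $\rho_{2\tau}\neq\rho$. There are $\Omega^{(n)}\to\Omega$ in $\cD_K$, $R_n\to\infty$ and $s_n>0$ such that $s_n^{-2}E_{\Omega^{(n)}}(R_n)$ has a finite limit and
\[
s_n^{-2}W_{\Omega^{(n)}}(R_n,\tau)\to W_{\rho,\tau}:=\la\cdot,q_\rho\ra q_{\rho_\tau}+\la\cdot,q_{\rho_\tau}\ra q_\rho\qquad\text{in }\cS_1(\cH).
\]
\end{lemma}

\begin{proof}
Let $w$ be a wave packet at $\rho$ and $w_t:=e^{-it\Lambda}w$. Fix an integer $n\geq2r+2d$ and put
\[
h:=R^{-n}\big(w_0+\overline{w_0}+w_\tau+\overline{w_\tau}\big),\qquad s:=R^{1-n}.
\]
Then $h$ is real, $\|h\|_{H^1}=O(s)$ and $\|h\|_{C^k}=O(R^{k+d-n})$. In particular $\|h\|_{C^r}^2=o(s)$ as $R\to\infty$. By (C3) and (C4) we have in $\cS_2(\cH,Y)$
\begin{equation}\label{eq:step1}
Q_h=Q+s\,\Xi+o(s),\qquad
\Xi f:=\sum_{t\in\{0,\tau\}}\la f,q_{\rho_t}\ra\big(c_+\hat w_t+c_-\overline{\hat w_t}\big).
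\end{equation}

Let $\eta\in\{\chi,\tilde\chi\}$. We first show that $\eta(A_h/R)$ suppresses the term $Q$. With $\eta_k(x):=x^{-k}\eta(x)$ we have $\eta_{k-1}(A_h/R)p=R^{-1}\eta_k(A_h/R)\big((A_h-A)p+Ap\big)$ for $p\in Y^\infty$. Iteration yields
\[
\eta(A_h/R)p=R^{-n}\eta_n(A_h/R)A^np+\sum_{k=1}^nR^{-k}\eta_k(A_h/R)(A_h-A)A^{k-1}p .
\]
By (C3) we have $\|(A_h-A)p\|_Y\leq Cs\|p\|_{Y^r}$. Together with (C2) and \eqref{eq:HS} this gives
\begin{equation}\label{eq:step2}
\|\eta(A_h/R)Q\|_{\cS_2}=O(s/R).
\end{equation}

Now let $w'$ be any wave packet. Then $\|(A_h-A)\hat w'\|_Y\leq C\|h\|_{C^r}R\to0$. Also $(A-\Lambda)\hat w'\to0$, since $A-\Lambda$ is compact in $Y$. It follows that $(A_h/R-1)\hat w'\to0$. The spectral theorem, $\eta(1)=1$ and the Lipschitz continuity of $\eta$ imply
\begin{equation}\label{eq:step3}
\eta(A_h/R)\hat w'-\hat w'\to0\quad\text{in }Y .
\end{equation}
The same argument applies to the packets $e^{-it\Lambda}w'$. So by Duhamel's formula and dominated convergence
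\begin{equation}\label{eq:step4}
\|(e^{-i\tau A_h}-e^{-i\tau\Lambda})\hat w'\|_Y\leq C\int_{-|\tau|}^{|\tau|}\|(A_h-\Lambda)e^{-it\Lambda}\hat w'\|_Y\,dt\to0 .
\end{equation}
From \eqref{eq:step1}--\eqref{eq:step3} we get $s^{-1}\eta(A_h/R)Q_h=\Xi+o(1)$ in $\cS_2$. The perturbed scalar product of $Y$ converges to the unperturbed one. With \eqref{eq:step4} we conclude that
\[
s^{-2}E_{\Omega_h}(R)=\|\Xi\|_{\cS_2}^2+o(1),\qquad s^{-2}W_{\Omega_h}(R,\tau)=\Xi^*e^{-i\tau\Lambda}\Xi+o(1)\ \text{ in }\cS_1 .
\]
Since $\Lambda$ commutes with conjugation,
\[
e^{-i\tau\Lambda}\Xi f=\la f,q_\rho\ra\big(c_+\hat w_\tau+c_-\overline{\hat w_{-\tau}}\big)+\la f,q_{\rho_\tau}\ra\big(c_+\hat w_{2\tau}+c_-\overline{\hat w_0}\big).
\]
We never have $\rho_t=-\rho_{t'}$, as this would imply $\rho_{(t+t')/2}=-\rho_{(t+t')/2}$. By hypothesis $\rho_t\neq\rho_{t'}$ if $|t-t'|\in\{|\tau|,2|\tau|\}$. Packets at different points are asymptotically orthogonal. So only the terms with $\hat w_\tau$ and $\overline{\hat w_0}$ survive the pairing with $\Xi f'$. Therefore
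\[
\Xi^*e^{-i\tau\Lambda}\Xi\to W_{\rho,\tau},\qquad\|\Xi\|_{\cS_2}^2\to2\|q_\rho\|^2+2\|q_{\rho_\tau}\|^2 .
\]
These limits do not depend on $n$. For each $n$ choose $R=R_n\geq n$ so large that both errors and $\|h\|_{C^{n-d-1}}$ are smaller than $1/n$. The resulting domains $\Omega^{(n)}:=\Omega_h$ converge to $\Omega$ in $\cD$.
\end{proof}

To transfer these limits to a single domain we use a form of Fort's theorem \cite{Fort}.

\begin{lemma}\label{lem:baire}
Let $(\Theta_\alpha)$ be any family of continuous maps from $\cD_K$ to a separable metric space. Outside a meagre subset of $\cD_K$ every $\Omega$ has the following property. If $\Omega^{(n)}\to\Omega$ and $\Theta_{\alpha_n}(\Omega^{(n)})\to x$, then $x$ lies in the closure of the set of all $\Theta_\alpha(\Omega)$.
\end{lemma}

\begin{proof}
For each member $O$ of a countable base of the target, the set $\mathcal U_O:=\bigcup_\alpha\Theta_\alpha^{-1}(O)$ is open, so its boundary is nowhere dense. Let $\Omega$ lie on none of these boundaries. If $x\in O$, then $\Omega\in\overline{\mathcal U_O}$, and hence $\Omega\in\mathcal U_O$.
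\end{proof}

\begin{theorem}\label{thm:abstract}
Outside a meagre subset of $\cD_K$ every $\Omega$ has the following property. If $m_1,m_2$ are admissible, equal the vacuum outside $K$ and have the same Steklov eigenvalues outside a bounded set, then
\[
\la(M^{m_1}-M^{m_2})v,v'\ra=0\qquad\text{for all }v,v'\in\overline{\ran P}.
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:baire} to the maps
\[
\Theta_{R,\tau,s}(\Omega):=\big(1/R,\ \tau,\ s^{-2}E_\Omega(R),\ s^{-2}W_\Omega(R,\tau)\big)\in\R^3\times\cS_1(\cH),
\]
which do not involve any medium. Let $\Omega$ lie outside the exceptional set, and let $\rho_{2\tau}\neq\rho$. By Lemma~\ref{lem:ripple} there are $R_n\to\infty$, $\tau_n\to\tau$ and $s_n>0$ such that $s_n^{-2}E_\Omega(R_n)$ is bounded and $s_n^{-2}W_\Omega(R_n,\tau_n)\to W_{\rho,\tau}$. Put $M:=M^{m_1}-M^{m_2}$. Lemmas~\ref{lem:reduction} and~\ref{lem:shift} give $\tr(MW_{\rho,\tau})=0$. By \eqref{eq:sym} this means
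\begin{equation}\label{eq:geodesic}
\la Mq_\rho,q_{\rho_\tau}\ra=0 .
\end{equation}
For fixed $\rho$ the excluded values of $\tau$ form a discrete set. So \eqref{eq:geodesic} holds for all $\rho$ and $\tau$ by continuity.

Any two points $y,y'\in\Gamma$ are joined by a geodesic. In the scalar case \eqref{eq:geodesic} therefore says that $\la Mq_y,q_{y'}\ra=0$ for all $y,y'$. The $q_y$ span a dense subspace of $(\ker Q)^\perp=\overline{\ran P}$, and the claim follows.

In the Maxwell case $q_{\rho_t}$ is the derivative of $q_y$ along the geodesic. We integrate $\la Mq_{\rho_t},q_{\rho_{t'}}\ra=0$ in $t$ and $t'$ and obtain $\la M(q_y-q_{y'}),q_y-q_{y'}\ra=0$ for all $y,y'$. Fix $o\in\Gamma$. Polarization and \eqref{eq:sym} give $\la M(q_y-q_o),q_{y'}-q_o\ra=0$. Since $Qf$ has mean zero, it is constant only if it vanishes. So the $q_y-q_o$ span a dense subspace of $(\ker Q)^\perp$, and the claim follows again.
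\end{proof}

\section{Uniqueness from scalar Steklov eigenvalues}\label{sec:scalar}

For problem \eqref{eq:scalar} the operator $A$ is the Dirichlet-to-Neumann map of $\Delta+\omega^2$. Its variation is computed by the classical method of Hadamard, see e.g.\ \cite{Henry}.

\begin{lemma}\label{lem:Cscalar}
Properties (C1)--(C4) hold in the scalar case.
\end{lemma}

\begin{proof}
A domain is nonresonant if and only if $\omega^2$ is not a Dirichlet eigenvalue. Small dilations show that such domains are dense. Let $\Omega$ be one of them and $k\geq2$. The Dirichlet problem on $\Omega_h$, pulled back by $\Psi_h$, is an operator from $H^k(\Omega)$ to $H^{k-2}(\Omega)\times H^{k-1/2}(\Gamma)$. It depends smoothly on $h$ and is invertible for $h=0$. This proves (C1) and the smooth dependence of $A_h\in\cL(H^{k-1/2},H^{k-3/2})$. The perturbed scalar product of $Y$ is $\la j_h\,\cdot,\cdot\ra_{L^2}$ with the surface Jacobian $j_h$, and $j_hA_h$ is symmetric in $L^2(\Gamma)$. By duality and interpolation $A_h\in\cL(H^1,L^2)$ depends smoothly on $h$ too.

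We have $(A-N)p=\partial_\nu z$, where $z\in H^1_0(\Omega)$ solves $-\Delta z=\omega^2Up$. So $A-N$ maps $H^{1/2}$ to $H^{3/2}$. By symmetry and interpolation it maps $L^2$ to $H^1$. For $f=(f_1,f_2)\in\cH$ let $\Phi$ be the convolution of $f_1-\div f_2$ with a fundamental solution of $-\Delta-\omega^2$. Near $\Gamma$ each derivative of $\Phi$ is bounded by a multiple of $\|f\|$. Green's formula gives
\[
Qf=A(\Phi|_\Gamma)-\partial_\nu\Phi .
\]
The same formula holds on $\Omega_h$ with the same $\Phi$. Hence $Q_h\in\cL(\cH,H^k(\Gamma))$ depends smoothly on $h$ for every $k$, and so does $Q_h\in\cS_2(\cH,Y)$. We have proved (C2) and the first part of (C3).

Let $p$ be smooth, and let $u_t$ be the vacuum solution in $\Omega_{th}$ with $u_t\circ\Psi_{th}=p$ on $\Gamma$. The derivative $u'$ of $u_t$ at $t=0$ is a vacuum solution in $\Omega$. Differentiation of the boundary condition gives $u'|_\Gamma=-hAp$. The derivative of the normal is $-\nG h$. Therefore
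\[
\dot A_hp=-A(hAp)+h\,\partial_\nu^2Up-\nG h\cdot\nG p,\qquad\dot P_hp=Ju'=-P(hAp).
\]
The first formula implies the estimate in (C3). We differentiate $\la P_hp,f\ra=\la j_hp,Q_hf\ra_{L^2}$, use the second formula and $\dot j_h=h\dG\nu$, and obtain
\[
\dot Q_hf=-A(hQf)-h(\dG\nu)Qf .
\]
Let $w$ be a wave packet at $(y,\xi)$. Since $A-N$ is bounded in $L^2$, \eqref{eq:packet} shows that $R^{-1}\dot Q_wf+(Qf)(y)w\to0$ in $L^2$ for each $f$. The norm of this expression is at most $C\|Qf\|_{C^1}$. Now (C4) follows from \eqref{eq:HS} and dominated convergence.
\end{proof}

\begin{theorem}\label{thm:scalar}
Let $d\geq2$ and $\omega\geq0$. There is a residual set $\cG\subset\cD$ of nonresonant domains such that for every $\Omega\in\cG$ and all admissible media $m_1,m_2$ the following statements are equivalent:
\begin{enumerate}
\item the eigenvalues of \eqref{eq:scalar} for $m_1$ and $m_2$ agree outside a bounded subset of $\C$;
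\item all eigenvalues of \eqref{eq:scalar} for $m_1$ and $m_2$ agree;
\item $m_1$ and $m_2$ have the same Cauchy data.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many sets $K$. Let $\cG$ consist of the nonresonant domains which lie in none of the exceptional sets of Theorem~\ref{thm:abstract}. By (C1) it is residual. Given $\Omega\in\cG$ and $m_1,m_2$, choose $K\subset\Omega$ outside of which both media equal the vacuum. Every vacuum solution has the form $Up$. So Theorem~\ref{thm:abstract} and the third claim of Lemma~\ref{lem:reduction} show that 1 implies 3. The other two claims of Lemma~\ref{lem:reduction} show that 3 implies 2, and 2 contains 1.
\end{proof}

\begin{corollary}\label{cor:scalar}
Let $\omega>0$ and $\Omega\in\cG$. If the admissible media $(I,\epsilon_1)$ and $(I,\epsilon_2)$ have the same Steklov eigenvalues outside a bounded set, then $\epsilon_1=\epsilon_2$.
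\end{corollary}

\begin{proof}
The Cauchy data of $\Delta+q$ determine $q\in L^\infty(\Omega;\C)$. See \cite{SU,NSU} for $d\geq3$ and \cite{Bukhgeim,BIY} for $d=2$.
\end{proof}

\begin{remark}[Scope of Assumption~\ref{ass:inj}]\label{rem:scope}
Let $\mu=I$ and $\omega>0$, and let $\Im\epsilon\geq0$ be not identically zero. Then Assumption~\ref{ass:inj} holds. Indeed, a solution in $H^1_0(\Omega)$ vanishes where $\Im\epsilon>0$, and hence everywhere by unique continuation. So Corollary~\ref{cor:scalar} covers all bounded absorbing refractive indices which equal one near $\Gamma$. See \cite[Remark~3.4]{Halla} for other media.
\end{remark}

\begin{remark}[Riemannian metrics]
For $\omega=0$ and $\mu^{-1}=\sqrt{\det g}\,g^{-1}$, problem \eqref{eq:scalar} is the classical Steklov problem of a metric $g$, and Assumption~\ref{ass:inj} always holds. So on a generic domain the Steklov spectrum determines the Dirichlet-to-Neumann map among all metrics which are Euclidean near the boundary.
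\end{remark}

\section{Uniqueness from modified Maxwell Steklov eigenvalues}\label{sec:maxwell}

We turn to \eqref{eq:maxwell}. The vacuum equation splits into two first order systems. Let $\kappa$ range over $\{\omega,-\omega\}$. If $u$ is a vacuum solution, then $F=\curl u+\kappa u$ satisfies $\curl F=\kappa F$. For $f=(f_1,f_2)\in\cH$ put $f^\kappa:=(f_2+f_1/\kappa)/2$, so that
\begin{equation}\label{eq:split}
\la Ju,f\ra=\sum_\kappa\la\curl u+\kappa u,f^\kappa\ra_{L^2(K)} .
\end{equation}

Let $\mathcal V^k$ be the space of divergence free fields in $H^k(\Omega)^3$. For $\Omega\in\cD$ and $k\geq1$ the map $F\mapsto(\curl F,\nu\cdot F)$ is an isomorphism from $\mathcal V^k$ to $\mathcal V^{k-1}\times H_*^{k-1/2}(\Gamma)$. Moreover, a field in $\mathcal V^0\cap H(\curl;\Omega)$ with vanishing normal trace lies in $\mathcal V^1$. Both facts are classical, see \cite{ABDG}. Consequently
\[
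\mathcal C_\kappa F:=(\curl F-\kappa F,\ \nu\cdot F)
\]
is a Fredholm operator of index zero between the same spaces, and its kernel consists of smooth fields. By the analytic Fredholm theorem $\mathcal C_z$ is invertible for all $z\in\C$ outside a discrete set.

Let $F$ be smooth and satisfy $\curl F=\kappa F$ near $\Gamma$, and put $g:=\nu\cdot F$. Since $\Gamma$ is diffeomorphic to a sphere and $\nu\cdot\curl F=-\dG(\nu\times F)$, the Hodge decomposition of the tangential part of $F$ reads
\begin{equation}\label{eq:hodge}
F_T=\nG\alpha-\kappa\,\nu\times\nG L^{-1}g,\qquad\alpha=-L^{-1}\dG F_T .
\end{equation}
For two such fields $F,\tilde F$ it follows that
\begin{equation}\label{eq:green1}
\int_\Gamma(\nu\times F)\cdot\tilde F=\kappa\int_\Gamma(g\tilde\alpha-\alpha\tilde g).
\end{equation}
If $u$ is a smooth vacuum solution with $(\curl u)_T=\nG\psi$, then integration by parts gives
\begin{equation}\label{eq:green2}
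a(u,u')=\la\psi,\nu\cdot\curl u'\ra_{L^2(\Gamma)}=\la\psi,\gamma u'\ra_Y\qquad\text{for all }u'\in X .
\end{equation}

We claim that $\Omega$ is nonresonant if and only if $\mathcal C_\omega$ and $\mathcal C_{-\omega}$ are injective. If $u\in X_0$ and $a(u,\cdot)=0$ on $X_0$, then $u$ is a vacuum solution, and testing with gradients gives $\nu\cdot u=0$. So $\curl u+\kappa u\in\ker\mathcal C_\kappa$ for both $\kappa$, and $u=0$ if both kernels are trivial. Conversely, each $F\in\ker\mathcal C_\kappa$ lies in $X_0$, and $a(F,\cdot)=0$ on $X_0$ by \eqref{eq:hodge} and \eqref{eq:green2}.

Let $\Omega\in\cD_K$. For $g\in H_*^{-1/2}(\Gamma)$ let $\varphi$ be harmonic with $\partial_\nu\varphi=g$, and put
\[
F_\kappa g:=\nabla\varphi+F^1,\qquad F^1:=\mathcal C_\kappa^{-1}(\kappa\nabla\varphi,0).
\]
This is the unique $L^2$ field with $\curl F=\kappa F$ and $\nu\cdot F=g$. For smooth $g$ let $T_\kappa g$ be the function $\alpha$ in \eqref{eq:hodge}, so that
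\[
Z_\kappa g:=(F_\kappa g)_T=\nG T_\kappa g-\kappa\,\nu\times\nG L^{-1}g .
\]
Define $Q_\kappa f\in H_*^{1/2}(\Gamma)$ by $\la g,Q_\kappa f\ra_{L^2(\Gamma)}:=\la F_\kappa g,f^\kappa\ra_{L^2(K)}$. From \eqref{eq:green2} and \eqref{eq:split} we read off
\begin{equation}\label{eq:UAQ}
U=\sum_\kappa\frac1{2\kappa}F_\kappa L,\qquad A=TL\ \text{ with }\ T:=\tfrac12(T_\omega+T_{-\omega}),\qquad Q=Q_\omega+Q_{-\omega}.
\end{equation}
We also put $Q':=Q_\omega-Q_{-\omega}$.

\begin{lemma}\label{lem:T}
The operator $T_\kappa$ is symmetric, and $T_\kappa-N^{-1}\in\cL(H_*^s,H_*^{s+3})$ for $-5/2\leq s\leq-1/2$.
\end{lemma}

\begin{proof}
For $F=F_\kappa g$ and $\tilde F=F_\kappa\tilde g$ the left side of \eqref{eq:green1} equals $\int_\Omega(\curl F\cdot\tilde F-F\cdot\curl\tilde F)=0$. This gives the symmetry.

Let $g$ be smooth. We have $\|F^1\|_{H^1(\Omega)}\leq C\|g\|_{H^{-1/2}}$ and $\Delta F^1=-\kappa^2F_\kappa g$. Extend $\nu$ smoothly to $\Omega$, constant along the normals near $\Gamma$. Then $\beta:=\nu\cdot F^1$ vanishes on $\Gamma$ and satisfies $\|\Delta\beta\|_{L^2(\Omega)}\leq C\|g\|_{H^{-1/2}}$. Hence $\|\partial_\nu\beta\|_{H^{1/2}}\leq C\|g\|_{H^{-1/2}}$. On $\Gamma$ we have
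\[
0=\div F^1=\dG F^1_T+\partial_\nu\beta=-L(T_\kappa-N^{-1})g+\partial_\nu\beta .
\]
This proves the claim for $s=-1/2$. Symmetry gives $s=-5/2$, and interpolation gives the rest.
\end{proof}

\begin{lemma}\label{lem:Cmaxwell}
Properties (C1)--(C4) hold in the Maxwell case. The maps $Q_\kappa\colon\cH\to C^\infty(\Gamma)$ are continuous, and
\begin{equation}\label{eq:Qdot}
\dot Q_hf=N^{-1}\dG(h\nG Qf)+\omega L^{-1}\dG(h\,\nu\times\nG Q'f)+\mathcal R_hf
\end{equation}
with $\|\mathcal R_hf\|_Y\leq C\|h\|_{H^{-1}}\sum_\kappa\|Q_\kappa f\|_{C^2}$.
\end{lemma}

\begin{proof}
We pull back a field $F$ on $\Omega_h$ by the Piola transform $F^\sharp:=(\det\Psi_h')(\Psi_h')^{-1}F\circ\Psi_h$, where $\Psi_h'$ is the Jacobi matrix. Accordingly we pull back a normal trace $g$ to $j_h\,g\circ\Psi_h=\nu\cdot F^\sharp$. Potentials such as $p$, $T_\kappa g$ and $Q_\kappa f$ are pulled back by composition, modulo constants. Then the pairing of normal traces with potentials does not depend on $h$. The equation $\curl F=\kappa F$ becomes
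\[
\curl\big((\det\Psi_h')^{-1}\Psi_h'^{\,T}\Psi_h'F^\sharp\big)=\kappa F^\sharp,\qquad\div F^\sharp=0 .
\]
So $\mathcal C_\kappa$ depends smoothly on $h$ as an operator between fixed spaces, and nonresonance is an open condition. It is a dense condition, because a dilation of $\Omega$ rescales the discrete set of $z$ for which $\mathcal C_z$ is not invertible. This proves (C1).

The operator $L$ becomes $L_h=-\dG c_h\nG$, and the scalar product of $Y$ becomes $\la L_h\cdot,\cdot\ra_{L^2}$. Here $c_h$ is $j_h$ times the inverse of the pulled back metric. The first variation of this metric is $2h$ times the second fundamental form, so $\dot c_h$ is $h$ times a fixed smooth tensor. By \eqref{eq:hodge} the operator $T_\kappa\in\cL(H_*^{k-1/2},H_*^{k+1/2})$ depends smoothly on $h$ for $k\geq1$. By symmetry and interpolation so does $T_\kappa\in\cL(L^2_*,H^1_*)$, and hence $A_h=T_hL_h\in\cL(Y^1,Y)$.

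Let $\phi$ be the convolution of $f^\kappa$ with a fundamental solution of $-\Delta-\omega^2$, and put $\Phi:=(\curl+\kappa+\kappa^{-1}\nabla\div)\phi$. Then $\curl\Phi-\kappa\Phi=f^\kappa$, and near $\Gamma$ each derivative of $\Phi$ is bounded by a multiple of $\|f\|$. We have $\int_Kf^\kappa\cdot F_\kappa g=\int_\Gamma(\nu\times\Phi)\cdot F_\kappa g$. So \eqref{eq:green1} gives
\[
Q_\kappa f=\kappa\big(T_\kappa(\nu\cdot\Phi)+L^{-1}\dG\Phi_T\big).
\]
The same formula holds on $\Omega_h$. Hence $Q_\kappa\in\cL(\cH,H^k_*)$ depends smoothly on $h$ for every $k$. With \eqref{eq:UAQ} and Lemma~\ref{lem:T} for $s=-1$ we obtain (C2) and the first part of (C3).

Fix a smooth $g$. Let $F_t$ be the solution of $\curl F_t=\kappa F_t$ in $\Omega_{th}$ with $\nu\cdot F_t^\sharp=g$. Its derivative $F'$ at $t=0$ satisfies $\curl F'=\kappa F'$. With $F:=F_\kappa g$ the derivative of $F_t^\sharp$ is $F'+\curl(F\times V_h)$, and this field has vanishing normal trace. Hence $\nu\cdot F'=\dG(\nu\times(F\times h\nu))=\dG(hF_T)$, that is
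\begin{equation}\label{eq:Fprime}
F'=F_\kappa\dG(hZ_\kappa g).
\end{equation}
The field $\nG T_{th}g$ is the mean over $\kappa$ of the tangential parts of $\Psi_{th}'^{\,T}F_t\circ\Psi_{th}$. So $\nG\dot T_hg$ is the mean of
\[
Z_\kappa\dG(hZ_\kappa g)+\big((V_h\cdot\nabla)F+V_h'^{\,T}F\big)_T .
\]
Since $Z_\kappa$ is bounded in $L^2$, we get $\|\dot T_hg\|_{H^1}\leq C\|h\|_{H^1}\|g\|_{H^k}$ for large $k$. Also $\|T\dot L_hp\|_{H^1}\leq C\|h\|_{H^1}\|p\|_{C^2}$. As $\dot A_h=\dot T_hL+T\dot L_h$, this completes (C3).

We pair \eqref{eq:Fprime} with $f^\kappa$ and find $\la g,\dot Q_{\kappa,h}f\ra=-\la Z_\kappa g,h\nG Q_\kappa f\ra$ in $L^2(\Gamma)$. Therefore
\[
\dot Q_{\kappa,h}f=T_\kappa\dG(h\nG Q_\kappa f)+\kappa L^{-1}\dG(h\,\nu\times\nG Q_\kappa f).
\]
Summation over $\kappa$ and Lemma~\ref{lem:T} for $s=-2$ give \eqref{eq:Qdot}.

Finally let $w$ be a wave packet at $\rho$, so that $R^{-1}\dot Q_w=\dot Q_{\hat w}$. For $h=\hat w$ the last two terms of \eqref{eq:Qdot} are $O(1/R)$ in $Y$. The first term is a pseudodifferential operator of order zero applied to $h$, with principal symbol $i|\xi|^{-1}\xi\cdot\nG Qf$. Hence $\dot Q_{\hat w}f-\ell_\rho(Qf)\hat w\to0$ in $Y$ for each $f$. The norm of this expression is at most $C\sum_\kappa\|Q_\kappa f\|_{C^2}$, so (C4) follows from \eqref{eq:HS}.
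\end{proof}

In contrast to the scalar case, not every vacuum solution has the form $Up$, because $\nu\cdot Up=0$ on $\Gamma$. For a ball the fields $Up$ comprise only one of the two polarizations. The second term of \eqref{eq:Qdot} shows that ripples mix the polarizations.

\begin{lemma}\label{lem:dense}
For all $\Omega\in\cD_K$ outside a meagre set, $Ju\in\overline{\ran P}$ for every vacuum solution $u$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:baire} to the maps $\Omega\mapsto P(\psi|_{\partial\Omega})\in\cH$ with $\psi\in C^\infty(\R^3)$, where restrictions are taken modulo constants. They are continuous by (C3). Let $\Omega$ lie outside the exceptional set. Let $w$ be a wave packet at $(y,\xi)$, fix $n>2r+2d$ and put
\[
h_1:=w+\overline w,\qquad h:=R^{-n}h_1,\qquad g:=R^nL\hat w-\dG(h_1\nG\Lambda\hat w),\qquad p:=L_h^{-1}g .
\]
Then $\la f,P_hp\ra=\la Q_hf,g\ra_{L^2}$. The second term of $g$ is $O(R^{d+1})$ in $H^{-1}$, and $\|h\|_{C^r}=O(R^{r+d-n})$. So (C3) gives, uniformly for $\|f\|\leq1$ as $R\to\infty$,
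\[
\la f,P_hp\ra=R^n\la Qf,\hat w\ra_Y-\la Qf,\dG(h_1\nG\Lambda\hat w)\ra_{L^2}+\la\dot Q_{h_1}f,L\hat w\ra_{L^2}+o(1).
\]
The first term is $O(R^{-\infty})$, since $Qf$ is smooth. We insert \eqref{eq:Qdot} into the third term. As $\Lambda=N^{-1}L$, the leading part cancels the second term, and $\mathcal R_{h_1}$ contributes $O(1/R)$. By \eqref{eq:packet} we are left with
\[
\la f,P_hp\ra=\omega\la\dG(h_1\,\nu\times\nG Q'f),\hat w\ra_{L^2}+o(1)\ \to\ i\omega\,\xi\cdot(\nu\times\nG Q'f)(y)=:\la f,v\ra .
\]
The convergence is uniform for $\|f\|\leq1$, because the middle scalar product is bounded by $C\|Q'f\|_{C^1}$ and $Q'\colon\cH\to C^1(\Gamma)$ is compact. Thus $P_hp\to v$ in $\cH$. The limit does not depend on $n$. We choose $R=R_n$ as in Lemma~\ref{lem:ripple}, so that $\Omega_h\to\Omega$, and conclude that $v\in\overline{\ran P}=(\ker Q)^\perp$.

Let $Qf=0$. Then $\la f,v\ra=0$ for every choice of $(y,\xi)$. So $Q'f=0$, and hence $Q_\omega f=Q_{-\omega}f=0$. If $u$ is a vacuum solution, then $\curl u+\kappa u=F_\kappa g_\kappa$ with $g_\kappa\in H_*^{-1/2}(\Gamma)$. By \eqref{eq:split} we get $\la Ju,f\ra=\sum_\kappa\la g_\kappa,Q_\kappa f\ra=0$. Thus $Ju\in(\ker Q)^\perp$.
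\end{proof}

\begin{theorem}\label{thm:maxwell}
Let $d=3$ and $\omega>0$. There is a residual set $\cG\subset\cD$ of nonresonant domains such that for every $\Omega\in\cG$ and all admissible media $m_1,m_2$ the following statements are equivalent:
\begin{enumerate}
\item the eigenvalues of \eqref{eq:maxwell} for $m_1$ and $m_2$ agree outside a bounded subset of $\C$;
\item all eigenvalues of \eqref{eq:maxwell} for $m_1$ and $m_2$ agree;
\item $m_1$ and $m_2$ have the same Cauchy data for Maxwell's equations.
\end{enumerate}
\end{theorem}

\begin{proof}
From the nonresonant domains we remove, for every $K$, the exceptional sets of Theorem~\ref{thm:abstract} and Lemma~\ref{lem:dense}. The remaining set $\cG$ is residual. Let $\Omega\in\cG$, and choose $K\subset\Omega$ outside of which both media equal the vacuum. If 1 holds, these two results give $\la(M^{m_1}-M^{m_2})Ju,Ju'\ra=0$ for all vacuum solutions $u,u'$. Lemma~\ref{lem:reduction} then yields 3. It also shows that 3 implies 2, and 2 contains 1.
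\end{proof}

\begin{corollary}\label{cor:maxwell}
Let $\Omega\in\cG$. For $j=1,2$ let $m_j=(\mu_jI,(\tilde\epsilon_j+i\sigma_j/\omega)I)$ be admissible with real functions $\mu_j,\tilde\epsilon_j,\sigma_j\in C^1(\overline\Omega)$ and $\sigma_j\geq0$. If the eigenvalues of \eqref{eq:maxwell} for $m_1$ and $m_2$ agree outside a bounded set, then $\mu_1=\mu_2$, $\tilde\epsilon_1=\tilde\epsilon_2$ and $\sigma_1=\sigma_2$.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.1]{CZ}, isotropic $C^1$ coefficients which agree to first order on $\Gamma$ and have the same Cauchy data at one positive frequency are equal.
\end{proof}

\section{Stability of the inverse problem}\label{sec:stability}

In practice only finitely many eigenvalues are known, and only approximately. The following consequence of our results is a qualitative converse of \cite[Theorem~5.3]{Halla}. It holds in the scalar and in the Maxwell case, each with its own set $\cG$. We say that two media have \emph{$R$-close spectra} if the eigenvalues of modulus at most $R$ of either medium can be assigned injectively to eigenvalues of the other at distance at most $1/R$.

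\begin{theorem}\label{thm:stability}
Let $\Omega\in\cG$ and $p\in[1,\infty)$. Let $\cM$ be a set of admissible media which is compact in $L^p(\Omega)$ and satisfies Assumption~\ref{ass:medium} with common bounds and a common compact subset of $\Omega$. For every $\delta>0$ there is $R>0$ with the following property. Each pair $m_1,m_2\in\cM$ with $R$-close spectra has $L^p$-distance at most $\delta$ from a pair in $\cM$ with the same Cauchy data. If the media in $\cM$ are determined by their Cauchy data, then $R$ can be chosen such that $\|m_1-m_2\|_{L^p(\Omega)}\leq\delta$.
\end{theorem}

\begin{proof}
We first show that $m_n\to m$ in $\cM$ implies $\|A^{m_n}-A^m\|_{\cL(Y)}\to0$. The operators $B^{m_n}$ and $\cA^{m_n}$ and their adjoints converge strongly. Suppose that along a subsequence there are $u_n\in X_0$ with $\|u_n\|_X=1$ and $\cA^{m_n}u_n\to0$. Every weak accumulation point of $(u_n)$ lies in $\ker\cA^m=\{0\}$. So $\Pi u_n\to0$, which contradicts \eqref{eq:garding}. Hence the inverses $(\cA^{m_n})^{-1}$ are uniformly bounded, and therefore they converge strongly. By \eqref{eq:M} we get $M^{m_n}\to M^m$ strongly. Since $P$ is compact, $QM^{m_n}P\to QM^mP$ in norm.

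If the first claim fails, there are pairs with $n$-close spectra, $n\in\mathbb N$, whose distance from all pairs with the same Cauchy data exceeds $\delta$. A subsequence converges to a pair $(m_1,m_2)$ in $\cM$. By the norm convergence just shown, the Riesz projections for small circles about any $\lambda\in\C$ converge. The injective assignments then show that the multiplicity of $\lambda$ for $m_1$ is at most that for $m_2$, and conversely. So $m_1$ and $m_2$ have the same eigenvalues. By Theorem~\ref{thm:scalar} or~\ref{thm:maxwell} they have the same Cauchy data, which is a contradiction. The second claim follows from the first with $\delta/2$.
\end{proof}

For example, in the scalar case with $\omega>0$ the last statement applies to all media $(I,\epsilon)$ with $\epsilon=1$ outside a given compact subset of $\Omega$, given bounds for $\epsilon$ in $L^\infty$ and $BV$, $\Im\epsilon\geq0$ and $\int_\Omega\Im\epsilon\geq c>0$. This class is compact in $L^p$, and Remark~\ref{rem:scope} and Corollary~\ref{cor:scalar} apply to it.

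\subsection{Rotationally symmetric domains}

Some condition on $\Omega$ is necessary. On a ball there is an infinite dimensional family of flaws, not obtained by rotating the object, which move no eigenvalue at all. The construction adapts the one which Christiansen \cite{Christiansen} used for resonances of complex potentials.

\begin{proposition}\label{prop:ball}
Consider \eqref{eq:scalar} or \eqref{eq:maxwell} with $\omega>0$ on a nonresonant ball $\Omega\subset\R^3$ centered at the origin. Let $(I,\epsilon)$ be admissible with a smooth scalar $\epsilon$, and let $\theta\in C_c^\infty(\Omega)$. Suppose that $\epsilon$ and $\theta$ are invariant under rotations about the $x_3$-axis. Then for small $t\in\C$ the media
\[
m_t:=\big(I,\ \epsilon+t(x_1+ix_2)\theta\big)
\]
are admissible and all have the same Steklov eigenvalues.
\end{proposition}

\begin{proof}
By a Neumann series $m_t$ is admissible for small $t$. By \eqref{eq:M} the operator $A^{m_t}-A\in\cS_1(Y)$ is holomorphic in $t$. The rotations about the axis act unitarily on $Y$, commute with $A$ and conjugate $A^{m_t}$ into $A^{m_{t'}}$ for any $t'$ with $|t'|=|t|$. So for $z$ outside the spectrum of $A$ the determinant $\det(I+(A^{m_t}-A)(A-z)^{-1})$ is holomorphic in $t$ and depends only on $|t|$. It is therefore independent of $t$, and so are the eigenvalues of $A^{m_t}$ and their multiplicities.
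\end{proof}

If $\Re\epsilon>0$ and $\Im\epsilon\geq0$ in $\Omega$ and $\Im\epsilon>0$ on $\supp\theta$, then all $m_t$ with small $t$ are physical absorbing media. For $\theta\neq0$ they are pairwise distinct. By Corollaries~\ref{cor:scalar} and~\ref{cor:maxwell}, an arbitrarily small smooth deformation of the ball makes their spectra pairwise distinct as well.

\end{document}
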